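# The complex germ in Fock space: sharp remainder estimates for singular interactions

Claude

*Autonomous unpublished manuscript*

We study the complex germ asymptotics of Maslov and Shvedov for second quantized equations with polynomial Hamiltonians. We construct all corrections to it and prove that the remainder after $n$ terms is at most $(c\Theta\sqrt{n\epsilon})^n$, where $\Theta$ is a time integral computed from the germ. Optimal truncation gives an exponentially small error. The interaction need only satisfy a local smoothing condition, and no regularity of the classical solution is assumed. The Coulomb potential, the one-dimensional delta potential and the $P(\varphi)_2$ model are included. Examples show that the dependence on $n$, $\epsilon$ and time is optimal, and that the theorem fails at the endpoint of the smoothing condition.

## 1. Introduction

Large systems of bosons and weakly coupled quantum fields are described by equations of the form

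$$
i\frac{\partial\Phi}{\partial t}=\hat H\Phi,\qquad \hat H=\frac1\epsilon H(\sqrt\epsilon\,\psi^+,\sqrt\epsilon\,\psi^-). \tag{1}
$$

Here $\Phi$ lies in the Fock space, $H$ is a normally ordered polynomial in the creation and annihilation operators, and $\epsilon$ is small.

Maslov and Shvedov [19] integrated Gaussian packets over a $k$-dimensional isotropic manifold. They proved that the resulting canonical operator solves the Cauchy problem for (1), at a fixed time, with an error $o(1)$ in norm. They assume that $H$ applied to each packet is bounded in norm and that $\partial^2H/\partial\phi\,\partial\phi$ is a Hilbert–Schmidt matrix. These assumptions require regular data and exclude strongly singular interactions.

Much more is known for a single packet and for $N$-particle states, that is, when the manifold is a point or a circle. The leading term goes back to Hepp [15]. It was justified for singular pair potentials in [11, 18] and for the delta potential in [1]. Ginibre and Velo [12] constructed the full expansion. They proved Borel summability for bounded pair potentials, so in that case factorial control of the series at a fixed time is due to them. They also obtained an asymptotic expansion for a class of unbounded potentials, with weaker bounds (see [6, Remark 3.5]).

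Boßmann, Petrat, Pickl and Soffer [5] expanded the $N$-particle wave function to all orders for bounded potentials, and stated the extension to the repulsive Coulomb potential as an expectation. Ammari, Malartre and Zerzeri [2] treated $P(\varphi)_2$ and some analytic interactions, with a remainder $C(T,n)\epsilon^{n/2}$. For a homogeneous gas with a regular potential, Benedikter, Boccato and Morellini [3] showed that the error of the leading term grows linearly in time. For finitely many degrees of freedom, logarithmic times and exponentially small errors were obtained in [8, 14].

We prove the remainder estimate

$$
\big(c\,\Theta\sqrt{n\epsilon}\big)^n,\qquad \Theta=\rho(0)^3+\int_0^T\rho(t)^3\,dt, \tag{2}
$$

where $\rho(t)^2-1$ is the mean number of particles in the Gaussian fluctuation and $c$ does not depend on $n$, $\epsilon$ or $T$. It holds for manifolds of any finite dimension, and the Hamiltonian need not conserve the number of particles. In $\mathbf R^3$ it covers all pair potentials $\pm|x|^{-\gamma}$ with $0<\gamma<2$ and arbitrary $L^2$ data. Neither of the two assumptions of [19] mentioned above is needed.

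We replace them by a quantitative form of Kato's smoothing condition [16]. This condition does not follow from the hypotheses of [19], and we do not treat the Liouville equation discussed there. For $k\ge1$ we also need $\epsilon\Theta^2\log(1/\epsilon)$ to be small, a restriction that is absent for a single packet.

The proof uses several known ideas. Kato smoothing was applied to Feynman graphs with Coulomb vertices in [10]. The ordering of unrelated vertices was discarded in [9, 10]. The dyadic splitting of time ordering is that of Christ and Kiselev [7], and the use of quadratic variation follows Koch and Tataru [17]. Our two main steps are a bound for all graphs, with any number of loops (Lemma 2), and a smoothing estimate for the exact evolution (Lemma 6).

Section 2 introduces the Hamiltonians and the canonical operator. Section 3 treats the evolution of the trajectory and the germ. The theorems are stated in Section 4, with examples, and their sharpness is shown in Section 5. They are proved in Section 6.

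## 2. Hamiltonians and the canonical operator

### 2.1. Notation

Let $\mathfrak h$ be a separable Hilbert space with an orthonormal basis $e_j$. Scalar products are antilinear in the first argument. A vector $f$ is also regarded as an operator from $\mathbf C$, so that $f^*=(f,\cdot)$. We put $g=\sqrt\epsilon$.

Let $\mathcal H$ be the bosonic Fock space, $\Phi_0$ the vacuum and $\hat N$ the number operator. Let $P_\nu$ be the projection onto $\hat N\le\nu$, and $\mathcal H^\infty=\bigcap_j\operatorname{Dom}\hat N^j$. Define

$$
\psi^{(m)}\Phi=\sum e_{j_1}\otimes\dots\otimes e_{j_m}\otimes\psi^-_{j_1}\cdots\psi^-_{j_m}\Phi .
$$

Then $\|\psi^{(m)}P_\nu\|\le\nu^{m/2}$. A bounded *kernel* $b:\mathfrak h^{\otimes m'}\to\mathfrak h^{\otimes m}$ defines a normally ordered monomial with $m+m'$ *legs*:

$$
\hat b=\psi^{(m)*}(b\otimes1)\psi^{(m')},\qquad \|\hat bP_\nu\|\le\|b\|(\nu+m)^{(m+m')/2}. \tag{3}
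$$

Put $\psi^+(z)=\sum z_j\psi_j^+$, $\psi^-(z)=\psi^+(z)^*$ and $W(z)=\exp(\psi^+(z)-\psi^-(z))$. On $\mathcal H^\infty$,

$$
W(z)^*\psi_j^-W(z)=\psi_j^-+z_j,\qquad W^*dW=\psi^+(dz)-\psi^-(dz)+i\operatorname{Im}(z,dz). \tag{4}
$$

A *proper canonical transformation* [4] is a unitary operator $\Gamma$ such that

$$
\Gamma^*\psi_i^-\Gamma=\sum_j(u_{ij}\psi_j^-+v_{ij}\psi_j^+), \tag{5}
$$

where $u$ is a bounded operator and $v\in\mathfrak h\otimes\mathfrak h$. Its *size* is $\rho=(1+\|v\|^2)^{1/2}=\|(\hat N+1)^{1/2}\Gamma\Phi_0\|$. We recall the standard bounds

$$
\|u\|\le\rho,\qquad \|(\hat N+1)^j\Gamma\Phi\|\le c_j\rho^{2j}\|(\hat N+1)^j\Phi\|. \tag{6}
$$

### 2.2. Admissible Hamiltonians

Let $A\ge0$ be self-adjoint in $\mathfrak h$. Denote by $A_m$ the generator of $(e^{-itA})^{\otimes m}$, and by $\hat H_0$ the second quantization of $A$. Consider the classical Hamiltonian

$$
H(\phi)=(\phi,A\phi)+V(\phi),\qquad V(\phi)=\sum_r\big(B_r\phi^{\otimes m_r},C_r\phi^{\otimes m_r'}\big). \tag{7}
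$$

The sum is finite and real valued, and $m_r+m_r'\le q$ with $q\ge3$. The operators $B_r$ and $C_r$ map $\operatorname{Dom}A_{m_r}$ and $\operatorname{Dom}A_{m_r'}$, with the graph norms, continuously into a Hilbert space $\mathfrak k$.

**Definition 1.** The Hamiltonian is *admissible* if there are $\alpha\in(0,1]$ and $\kappa$ such that each operator $C$ among the $B_r,C_r$ satisfies

$$
\int_0^\delta\|Ce^{-itA_m}f\|^2dt\le\kappa^2\delta^\alpha\|f\|^2,\qquad 0<\delta\le1,\quad f\in\operatorname{Dom}A_m . \tag{8}
$$

If all $B_r,C_r$ are bounded, we speak of *bounded kernels*. Then (8) holds with $\alpha=1$. For any admissible $V$ and $\eta>0$, the regularization $V_\eta(\phi)=V(e^{-\eta A}\phi)$ has bounded kernels and satisfies (8) with the same $\alpha$ and $\kappa$.

**Definition 2.** For bounded kernels, a *realization* $\hat H$ is any self-adjoint extension of

$$
\hat H_0+\sum_r g^{m_r+m_r'-2}\,\widehat{B_r^*C_r}
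$$

from the finite-particle vectors in $\operatorname{Dom}\hat H_0$. For unbounded kernels, it is a self-adjoint strong resolvent limit of realizations for $V_\eta$, along a sequence $\eta\to0$ independent of $\epsilon$.

**Remark 1.** If $m_r=m_r'$ for all $r$, the usual form sum is a realization. Indeed, let $f$ have spectral support in $[0,E]$ with $E\ge1$. Then $f=\int E\chi(Et)e^{-itA_m}f\,dt$ for a fixed Schwartz function $\chi$. Applying (8) on intervals of length $1/E$ gives $\|Cf\|\le cE^{(1-\alpha)/2}\|f\|$. Hence $C(1+A_m)^{-s}$ is bounded for some $s<1/2$. In each $N$-particle space the interaction is therefore infinitesimally form bounded, and its regularizations converge in form norm.

From now on $c$ denotes constants depending only on $\alpha$, $\kappa$, $q$, the number of terms in (7), and a bound $R$ for the norm of the classical trajectory. They never depend on the operator norms of $B_r,C_r$.

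### 2.3. Auxiliary lemmas

Let $I$ be an interval of length at most 1. We consider families of bounded operators on $I$ that are strongly continuous together with their adjoints. Define

$$
\|C\|_{\mathcal S}^2=\sup_{J\subset I}|J|^{-\alpha}\Big\|\int_JC(t)^*C(t)\,dt\Big\|,\qquad
\|X\|_{\mathcal V}=\sup_t\|X(t)\|+\sup\Big\|\sum_a\Delta_a^*\Delta_a\Big\|^{1/2}.
$$

Here $J$ runs over subintervals, $\Delta_a=X(t_{a+1})-X(t_a)$, and the last supremum is over finite increasing sequences in $I$. Tensoring with an identity operator changes neither norm. Also $\|X\otimes X'\|_{\mathcal V}\le\|X\|_{\mathcal V}\|X'\|_{\mathcal V}$.

We write $\mathcal D_\ell(J)$ for the division of $J$ into $2^\ell$ equal intervals, and $Q^-,Q^+$ for the left and right halves of an interval $Q$.

**Lemma 1.**

1. $\|CX\|_{\mathcal S}\le c\|C\|_{\mathcal S}\|X\|_{\mathcal V}$.
2. If $\|C\|_{\mathcal S}$ and $\|X\|_{\mathcal V}$ stay bounded and $\sup\|X(t)\|\to0$, then $\|CX\|_{\mathcal S}\to0$.
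3. If $y(t)=\int_{t_0}^tB(s)^*F(s)\,ds$, then $\|y\|_{\mathcal V}\le2|I|^{\alpha/2}\|B\|_{\mathcal S}\|F\|_{L^2(I)}$.

**Proof.** Let $J\subset I$ have left end $t_0$, and let $\Delta_Q$ be the increment of $X$ over $Q^-$. For almost all $t\in J$,

$$
X(t)f=X(t_0)f+\sum_{\ell\ge0}\ \sum_{Q\in\mathcal D_\ell(J)}1_{Q^+}(t)\,\Delta_Qf .
$$

After $C(t)$ is applied, the $\ell$-th term has $L^2(J)$ norm at most

$$
\|C\|_{\mathcal S}\,(2^{-\ell}|J|)^{\alpha/2}\Big(\sum_Q\|\Delta_Qf\|^2\Big)^{1/2}.
$$

The last factor is at most $\|f\|\min(\|X\|_{\mathcal V},\,2^{1+\ell/2}\sup\|X\|)$. Summation over $\ell$ gives parts 1 and 2. By duality, the increment of $y$ over $J$ is at most $|J|^{\alpha/2}\|B\|_{\mathcal S}\|F\|_{L^2(J)}$. This gives part 3. ∎

Part 2 also gives a meaning to products with the unbounded families $C(t)=Ce^{-itA_m}$ of (8). The proof applies to them when $X=y$ is a vector function continuous in $\operatorname{Dom}A_m$. So for any continuous $y$ with $\|y\|_{\mathcal V}<\infty$, the functions $C(t)e^{-\eta A_m}y(t)$ converge in $L^2$ as $\eta\to0$. We denote the limit by $C(t)y(t)$. The estimates of Lemma 1 carry over, with the integral in part 3 understood weakly.

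Let $\mathrm T$ denote the product with later times on the left.

**Lemma 2.** Divide a time segment into intervals of length at most 1. For $a=1,\dots,p$, let $I_a$ be one of these intervals and let $b_a(t)=B_a(t)^*C_a(t)$ be a kernel on $I_a$ with at most $q$ legs. Let $l$ be the total number of legs. Then

$$
\Big\|\int_{I_1\times\dots\times I_p}\mathrm T\big[\hat b_1(t_1)\cdots\hat b_p(t_p)\big]dt\;P_\nu\Big\|\le c^p(\nu+l)^{l/2}\prod_a\|B_a\|_{\mathcal S}\|C_a\|_{\mathcal S}. \tag{9}
$$

The same holds for the opposite time ordering.

**Proof.** By Wick's theorem the product is a sum over graphs $\gamma$. A line $a\to a'$ joins a creation leg of vertex $a$ to an annihilation leg of another vertex $a'$ and carries the factor $1_{t_a<t_{a'}}$. Each leg is used at most once, and only graphs without oriented cycles contribute.

The kernel of such a graph is the composition of the operators $b_a(t_a)\otimes1$, with permutations of tensor factors, in any order compatible with the arrows. Unrelated vertices act on different tensor factors, so this order can be fixed independently of the times. Let $b_\gamma$ be this kernel multiplied by the indicators and integrated over all times. We claim that

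$$
\|b_\gamma\|\le c^p\prod_a\|B_a\|_{\mathcal S}\|C_a\|_{\mathcal S}. \tag{10}
$$

For a line joining different intervals the indicator is constant. Call a line *short* if both its ends belong to the same interval $I$. For such lines we use the identity, valid almost everywhere,

$$
1_{s<t}=\sum_{\ell\ge0}\big(\xi_\ell^+(t),\xi_\ell^-(s)\big),\qquad \xi_\ell^\pm(t)=\big(1_{Q^\pm}(t)\big)_{Q\in\mathcal D_\ell(I)}\in\mathbf C^{2^\ell}.
$$

Fix $\ell=\ell_e$ for each short line $e$, and let that line carry the space $\mathfrak h\otimes\mathbf C^{2^{\ell_e}}$. The time integrals now separate. The corresponding term of $b_\gamma$ is a composition, along the same graph, of the operators

$$
\beta_a=\int_{I_a}b_a(t)\otimes\xi_{\rm out}(t)\,\xi_{\rm in}(t)^*\,dt .
$$

Here $\xi_{\rm in}$ is the tensor product of the $\xi^+_{\ell_e}$ over the short lines entering $a$, and $\xi_{\rm out}$ is that of the $\xi^-_{\ell_e}$ over the short lines leaving $a$.

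Let $\ell(a)$ be the largest $\ell_e$ among the entering short lines. For $Q\in\mathcal D_{\ell(a)}(I_a)$, the function $\xi_{\rm in}$ vanishes on $Q^-$. On $Q^+$ it is zero or a fixed basis vector, and different $Q$ give different basis vectors. Hence

$$
\int_{I_a}\|C_a(t)(1\otimes\xi_{\rm in}(t)^*)f\|^2dt\le2^{-\alpha\ell(a)}\|C_a\|_{\mathcal S}^2\|f\|^2 .
$$

If no short line enters $a$, this holds with $\ell(a)=0$. The same argument applies to $B_a$ and $\xi_{\rm out}$, where we discard the gain. The Cauchy–Schwarz inequality yields

$$
\|\beta_a\|\le2^{-\alpha\ell(a)/2}\|B_a\|_{\mathcal S}\|C_a\|_{\mathcal S}.
$$

Since $\sum_a\ell(a)\ge q^{-1}\sum_e\ell_e$, summation over the $\ell_e$ costs one constant per line. There are at most $qp$ lines, and (10) follows.

Let there be $l_1$ creation legs and $l_2$ annihilation legs. The number of graphs with $j$ lines is at most $\binom{l_1}j\binom{l_2}jj!$. By (3), each of them satisfies $\|\hat b_\gamma P_\nu\|\le\|b_\gamma\|(\nu+l)^{l/2-j}$. Finally, $j!\le l^j$ and $\sum_j\binom{l_1}j\binom{l_2}j\le2^l\le 2^{qp}$. This proves (9). ∎

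### 2.4. The canonical operator

Let $(\Lambda,\sigma)$ be a finite measure space. For measurable functions $\phi$, $S$, $X$ with values in $\mathfrak h$, $\mathbf R$, $\mathcal H$, put

$$
\mathcal K[\phi,S]X=\epsilon^{-k/4}\int_\Lambda e^{iS(\tau)/\epsilon}\,W(\phi(\tau)/g)\,X(\tau)\,d\sigma(\tau). \tag{11}
$$

We call $\phi$ *$k$-dimensional* if

$$
\sigma\{\tau':\|\phi(\tau')-\phi(\tau)\|\le r\}\le\sigma_0r^k\qquad\text{for all }\tau\text{ and }r>0. \tag{12}
$$

A compact piece of a smooth $k$-dimensional manifold has this property.

**Lemma 3.** Under (12), $\|\mathcal K[\phi,S]X\|\le c'\sup_\tau\|(\hat N+1)^{k+1}X(\tau)\|$, where $c'$ depends only on $k$, $\sigma_0$ and $\sigma(\Lambda)$.

**Proof.** Let the supremum equal 1. For $z\ne0$ put $Q=(\psi^+(z)+\psi^-(z))/\|z\|$. Then $[Q,W(z)]=2\|z\|W(z)$. Taking $k+1$ commutators gives $|(X(\tau),W(z)X(\tau'))|\le c'(1+\|z\|)^{-k-1}$. The squared norm of (11) is therefore at most

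$$
c'g^{-k}\iint\big(1+\|\phi(\tau)-\phi(\tau')\|/g\big)^{-k-1}d\sigma\,d\sigma' .
$$

This is bounded by (12) and a summation over dyadic shells. ∎

### 2.5. Relation to the construction of Maslov and Shvedov

The vectors of [19], including those with germ creation operators, have the form (11); see [13] for the finite-dimensional analog. In [19] the manifold is smooth and isotropic, and $dS=-\operatorname{Im}(\phi,d\phi)$. The amplitude $X(\tau)$ is a polynomial in $\psi^\pm$ applied to $\exp(\frac12\psi^+M\psi^+)\Phi_0$, where $M$ is Hilbert–Schmidt and $\|M\|<1$. This Gaussian is proportional to $\Gamma_0\Phi_0$ for a proper canonical transformation $\Gamma_0$ [4]. Thus $X=\Gamma_0Y$ with a finite-particle vector $Y$.

Put $\Omega_a=\psi^+(\partial_a\phi)-\psi^-(\partial_a\phi)$, where $\partial_a=\partial/\partial\tau_a$. To leading order, (11) depends only on the average

$$
\langle X\rangle=\int_{\mathbf R^k}e^{\sum\xi_a\Omega_a}X\,d\xi, \tag{13}
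$$

regarded as a functional on $\mathcal H^\infty$ (compare [19, Lemma 5]). Here is a quantitative version.

**Statement 1.** Let $\phi$ be a smooth isotropic immersion and $dS=-\operatorname{Im}(\phi,d\phi)$. Let $X$ be a compactly supported $C^1$ function with values in $\mathcal H^\infty$. If $\langle X\rangle=0$ for all $\tau$, then $\|\mathcal K[\phi,S]X\|=O(\sqrt\epsilon)$.

**Proof.** By a partition of unity we may work in a small chart, and we absorb the density of $\sigma$ into $X$. By isotropy the Gram matrix of the $\partial_a\phi$ is real. So real combinations of these vectors form an orthonormal system, which a smooth family of unitary operators carries to $e_1,\dots,e_k$.

In the coordinate representation of these $k$ modes, $X$ is a vector-valued Schwartz function and the $\Omega_a$ span the coordinate derivatives. The hypothesis says that $X$ has integral zero. Such a function is the divergence of a Schwartz field that depends on it linearly and continuously. Hence $X=\sum\Omega_aX_a$, with $X_a$ in the same class as $X$.

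By (4), $g\,\partial_a(e^{iS/\epsilon}W)=e^{iS/\epsilon}W\Omega_a$. Integration by parts gives $\mathcal KX=-g\,\mathcal K\sum\partial_aX_a$, and Lemma 3 applies. ∎

## 3. Time evolution of the trajectory and the germ

We use the interaction picture. Write $\phi(t)=e^{-itA}x(t)$ and $V(t,x)=V(e^{-itA}x)$, so that the factors in (7) become $B_r(t)=B_re^{-itA_{m_r}}$ and $C_r(t)=C_re^{-itA_{m_r'}}$. Let $V_j(t,y)$ be the part of $V(t,x(t)+y)$ of degree $j$ in $y,\bar y$. The Hamiltonian system and its equations in variations are

$$
i\dot x=\partial_{\bar x}V(t,x),\qquad i\dot y=\partial_{\bar y}V_2(t,y). \tag{14}
$$

Explicitly,

$$
(f,\partial_{\bar x}V)=\sum_r\sum_{a=1}^{m_r}\big(B_r(t)(x^{\otimes(a-1)}\otimes f\otimes x^{\otimes(m_r-a)}),\,C_r(t)x^{\otimes m_r'}\big).
$$

A *solution* is a continuous function with locally finite $\mathcal V$-norm that satisfies the weak integral form of the equation. The action is

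$$
S(t)=\sum_r\Big(\frac{m_r+m_r'}2-1\Big)\int_0^t\big(B_r(s)x^{\otimes m_r},C_r(s)x^{\otimes m_r'}\big)ds. \tag{15}
$$

For bounded kernels, Euler's identity gives $\dot S=-\operatorname{Im}(x,\dot x)-V(t,x)$.

**Lemma 4.** There is $\delta_0=1/c\le1$ with the following property. If $\|x(t_0)\|\le R$, then on any interval of length at most $\delta_0$ containing $t_0$ the equations (14) have unique solutions, and

$$
\|x\|_{\mathcal V}\le c,\qquad\|y\|_{\mathcal V}\le c\|y(t_0)\| .
$$

If $x$ exists on $[0,T]$, then for small $\eta$ so do the solutions $x_\eta,y_\eta$ for $V_\eta$ with the same initial data. Moreover $x_\eta,y_\eta,S_\eta$ converge uniformly to $x,y,S$.

**Proof.** Let $\mathcal Tx=-i\int_{t_0}^t\partial_{\bar x}V\,ds$. By parts 1 and 3 of Lemma 1, $\mathcal T$ is a sum of real-multilinear maps with norms at most $c|I|^\alpha$ in $\mathcal V$. Thus $x\mapsto x(t_0)+\mathcal Tx$ is a contraction of the ball of radius $R+1$ when $|I|\le\delta_0$. The same argument solves the linear equation for $y$. On shorter intervals it gives uniqueness.

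For $V_\eta$ the map is $e^{-\eta A}\mathcal T(e^{-\eta A}x)$, so the Picard iterations converge uniformly in $\eta$. Each iterate converges uniformly in $t$ as $\eta\to0$, provided the initial values converge. This follows by induction from part 2 of Lemma 1, since $e^{-\eta A}\to1$ uniformly on compact sets. The same reasoning applies to $y_\eta$, and part 2 also gives the convergence of (15). Finitely many steps cover $[0,T]$. ∎

If $m_r=m_r'$ for all $r$, then $\|x_\eta(t)\|$ is conserved, and hence so is $\|x(t)\|$. In this case every $\phi_0\in\mathfrak h$ has a global trajectory.

Assume now that the kernels are bounded and that $\|x(t)\|\le R$ on $[0,T]$. Write $V_2=(y,Ly)+\operatorname{Re}(y\otimes y,K)$. Here $L(t)$ is bounded, self-adjoint and strongly continuous, and $K(t)$ is a continuous symmetric tensor.

We use the following standard facts on such quadratic Hamiltonians (see [1, 2, 4, 11]). Given a proper canonical transformation $\Gamma_0$, the problem $i\dot\Gamma=\hat V_2(t)\Gamma$, $\Gamma(0)=\Gamma_0$, has a unitary solution that is strongly $C^1$ on $\mathcal H^\infty$. Each $\Gamma(t)$ is a proper canonical transformation. Its coefficients (5) are such that $y=u(t)f+(1\otimes f^*)v(t)$ solves (14) for every $f$.

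The pair $(u,v)$ describes the complex germ of the packet. Let $\rho(t)$ be the size of $\Gamma(t)$, and put

$$
\Theta=\rho(0)^3+\int_0^T\rho(t)^3dt,\qquad Z_j(t)=\Gamma(t)^*\hat V_j(t)\Gamma(t),\quad 3\le j\le q . \tag{16}
$$

Divide $[0,T]$ into *basic intervals* of length $\delta_0$, the last possibly shorter.

**Lemma 5.** If $\delta_0=1/c$ is small enough, the following hold. First, $\rho(t)\le\rho(0)e^{c(1+t)}$. Second, on each basic interval $Z_j$ is a finite sum of monomials with at most $j$ legs and with kernels $B(t)^*C(t)$, and

$$
\sum_{\text{intervals}}\ \sum_{\text{monomials}}\|B\|_{\mathcal S}\|C\|_{\mathcal S}\le c\,\Theta^{j-2}. \tag{17}
$$

**Proof.** Consider an interval of length at most $\delta_0$ with left end $t_0$. The vector $uf$ is the complex-linear part of the map $f\mapsto y$, so Lemma 4 gives $\|u\|_{\mathcal V}\le c\rho(t_0)$. The antilinear part satisfies

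$$
i\dot v=(L\otimes1)v+(1\otimes u^*)K .
$$

Both $L$ and $K$ are sums of terms $B'^*C'$, where $B',C'$ arise from $B_r(t),C_r(t)$ by filling some tensor slots with $x(t)$. These factors have $\mathcal S$-norms at most $c$. Since $(1\otimes u^*)B'^*=(B'(1\otimes u))^*$, Lemma 1 gives

$$
\|v\|_{\mathcal V}\le\|v(t_0)\|+c\delta_0^\alpha(\|v\|_{\mathcal V}+\|u\|_{\mathcal V}).
$$

The left side is finite because the kernels are bounded. For small $\delta_0$ we get

$$
\|u\|_{\mathcal V}+\|v\|_{\mathcal V}\le c\rho(t_0). \tag{18}
$$

Iteration proves the bound on $\rho$.

The operator $\hat V_j$ is a sum of at most $c$ terms $(B'\psi^{(m)})^*(C'\psi^{(m')})$ with $m+m'=j$ and $B',C'$ as above. Substitute (5) into $\psi^{(m')}$ and put the result in normal order. In each term a slot carries $u\psi^-$, or carries $v\psi^+$, or is contracted with another slot into the tensor $(1\otimes u)v$. Thus $C'\psi^{(m')}$ turns into a sum of terms

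$$
\psi^{(a)*}\tilde C\psi^{(b)},\qquad \tilde C=(C'\otimes1)X:\mathfrak h^{\otimes b}\to\mathfrak k\otimes\mathfrak h^{\otimes a},\qquad a+b\le m'.
$$

Here $X$ is a product of permutations and of $m'$ factors $u\otimes1$ or $v\otimes1$. Applying Lemma 1 once per factor gives $\|\tilde C\|_{\mathcal S}\le c\rho(t_0)^{m'}$. Treat $B'\psi^{(m)}$ in the same way.

In the product of two such terms only the middle factor $\psi^{(a')}\psi^{(a)*}$ is not in normal order. Ordering it produces kernels $(\tilde B\otimes1)^*\pi(\tilde C\otimes1)$, where $\pi$ permutes tensor factors. These have the required form, and the inner sum in (17) is at most $c\rho(t_0)^j$.

By (18), $\rho(t_0)\le c\rho(s)$ for all $s$ in the preceding basic interval. Summing over left ends, we obtain $\sum\rho(t_0)^3\le c\Theta$. Therefore $\sum\rho(t_0)^j\le(c\Theta)^{j/3}\le c\Theta^{j-2}$, since $\Theta\ge1$. ∎

The corrections to the germ asymptotics are defined by the transport equations

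$$
D_0=1,\qquad D_n(t)=-i\sum_{j=3}^q\int_0^tZ_j(s)D_{n+2-j}(s)\,ds\quad(n\ge1), \tag{19}
$$

with $D_n=0$ for $n<0$. The operator $D_n$ does not depend on $\epsilon$. It is a polynomial of degree at most $3n$ in $\psi^\pm$.

For unbounded kernels we define $\Gamma(t)$ and $D_n(t)$ as the strong limits, on finite-particle vectors, of those for $V_\eta$, along the sequence in Definition 2. In Section 6 we prove that the limits exist and that $\Gamma(t)$ is a proper canonical transformation implementing the equations in variations. Then $\rho$ and $\Theta$ are defined as before.

## 4. Asymptotics of the Cauchy problem and some examples

For a finite-particle vector $Y$ put

$$
X_n(t)=e^{-it\hat H_0}\,\Gamma(t)\sum_{j=0}^{n-1}\epsilon^{j/2}D_j(t)Y .
$$

**Theorem 1.** Let $\hat H$ be a realization of an admissible Hamiltonian. Let $\phi(t)$, $0\le t\le T$, be a classical trajectory with $\phi(0)=\phi_0$ and $\|\phi(t)\|\le R$. Let $\Gamma_0$ be a proper canonical transformation, and let $Y=P_\nu Y$ with $\|Y\|\le1$. Then for all $n\ge1$, $0<\epsilon\le1$ and $0\le t\le T$,

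$$
\|D_n(t)Y\|\le c^{\nu+n}\,\Theta^n\,n^{n/2}, \tag{20}
$$

$$
\Big\|e^{-it\hat H}W\Big(\frac{\phi_0}{\sqrt\epsilon}\Big)\Gamma_0Y-e^{iS(t)/\epsilon}\,W\Big(\frac{\phi(t)}{\sqrt\epsilon}\Big)X_n(t)\Big\|\le c^{\nu+n}\big(\Theta\sqrt{n\epsilon}\big)^n . \tag{21}
$$

**Theorem 2.** Let the data $\phi_0,\Gamma_0,Y$ of Theorem 1 and a real phase $S_0$ depend measurably on $\tau\in\Lambda$. Let $\phi_0$ be $k$-dimensional, let $R$, $\nu$, $\Theta$ be bounds valid for all $\tau$, and let $\rho(0)\le R$. There is a constant $c_1$, depending only on $\nu$, $k$, $\sigma_0$, $\sigma(\Lambda)$ and the parameters of $c$, with the following property. If $\epsilon\le1/2$ and $c_1\epsilon\Theta^2\log(1/\epsilon)\le1$, then for all $n\ge1$ and $0\le t\le T$,

$$
\big\|e^{-it\hat H}\mathcal K[\phi_0,S_0](\Gamma_0Y)-\mathcal K[\phi(t),S_0+S(t)]X_n(t)\big\|\le\big(c_1\Theta\sqrt{n\epsilon}\big)^n . \tag{22}
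$$

Choosing $n$ as the integer part of a small multiple of $1/(\epsilon\Theta^2)$ gives the following.

**Corollary 1.** For fixed $\nu$ and small $\epsilon\Theta^2$, optimal truncation in either theorem gives an error $O(e^{-b/(\epsilon\Theta^2)})$ with $b>0$. In particular, with constants $b>0$ independent of $\epsilon$:

1. For fixed $T$ the error is $O(e^{-b/\epsilon})$.
2. Suppose that $\|\phi(t)\|\le R$ and $\rho(t)=O(e^{\lambda t})$ for all $t\ge0$, with $\lambda>0$, and let $0<\delta<1$. Then the error is $O(\exp(-b\epsilon^{-\delta}))$ for $t\le\frac{1-\delta}{6\lambda}\log\frac1\epsilon$.

By Lemma 5, every bounded trajectory admits such a $\lambda$.

**Remark 2.** In [19] the packet at time $t$ is rebuilt from the transported germ, whereas $X_1(t)$ is the transported packet itself. Suppose that the kernels are bounded, the data are smooth in $\tau$, and the hypotheses of [19] hold. Section 6 of [19] shows that the average (13) of the amplitude used there solves the Schrödinger equation with the quadratic Hamiltonian. So does $\langle X_1(t)\rangle$, because the quadratic evolution intertwines the operators $\Omega_a$. The two averages therefore coincide. Statement 1 and Theorem 2 then improve the error of the original formula of [19] from $o(1)$ to $O(\sqrt\epsilon)$.

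**Example 1.** Let $\mathfrak h=L^2(\mathbf R^d)$, $A=-\Delta/2$ and

$$
V(\phi)=\int U|\phi|^2+\frac12\iint w(x-y)|\phi(x)|^2|\phi(y)|^2dx\,dy .
$$

Here $U,w\in L^r+L^\infty$ are real, $w$ is even, $r\ge1$ and $r>d/2$. For $d=1$ we also allow finite measures, which count as $r=1$.

This Hamiltonian is admissible. The bounded parts have bounded kernels. For the singular part of $w$ take $C=|w(x-y)|^{1/2}$ and $B=\frac12(\operatorname{sgn}w)C$. For a measure, $C$ is the restriction to $L^2(|w|)$ in the variable $x-y$. Hölder's inequality and the dispersive estimate in that variable give

$$
\|Ce^{-itA_2}C^*\|\le\mathrm{const}\,\|w\|_r\,|t|^{-d/2r}.
$$

The $TT^*$ argument and the Schur test now give (8) with $\alpha=1-d/2r$. The potential $U$ is treated in the same way.

By Remark 1 and Lemma 4, the theorems apply to every $\phi_0\in L^2$ and every $T$. The Coulomb potential of either sign and the delta potential on the line are included. For the delta potential, the matrix $\partial^2H/\partial\phi\,\partial\phi$ is not Hilbert–Schmidt.

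**Example 2.** In Example 1 take $\epsilon=1/N$, $\|\phi_0\|=1$ and $Y=\Phi_0$. Consider the circle $e^{i\tau}\phi_0$ with $S_0=-\tau$ and $\Gamma_0=e^{i\tau\hat N}$. Integration over $\tau$ selects the $N$-particle component $[\,\cdot\,]^{(N)}$, on which $\hat H$ equals

$$
H_N=\sum_a\big(-\Delta_a/2+U(x_a)\big)+\frac1N\sum_{a<b}w(x_a-x_b).
$$

Put $c_N=e^{N/2}N^{-N/2}\sqrt{N!}\sim(2\pi N)^{1/4}$. As long as $\Theta^2N^{-1}\log N$ is small, Theorem 2 gives

$$
\Big\|e^{-itH_N}\phi_0^{\otimes N}-c_Ne^{iNS(t)}\big[W(\sqrt N\phi(t))X_n(t)\big]^{(N)}\Big\|\le\big(c_1\Theta\sqrt{n/N}\big)^n . \tag{23}
$$

At a fixed time, optimal truncation gives an error $O(e^{-bN})$. In particular, this is an expansion to all orders for the Coulomb potential. It is written in terms of coherent states rather than the excitation map of [5].

**Example 3.** Replace $\mathbf R^d$ by the unit torus. Let $U=0$, $\phi_0=1$ and $\hat w\ge0$, where $w$ is bounded or, for $d=1$, a finite measure.

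For a measure, (8) holds with $\alpha=1/2$. Indeed, at fixed total momentum the two-particle frequencies are a constant plus $\pi^2j^2$, with distinct integers $j$. A window of length $1/\delta$ contains $O(\delta^{-1/2})$ of them. Majorizing $1_{[0,\delta]}$ by a band-limited function and applying the Schur test gives (8).

Subtracting $\hat w(0)$ from $w$ changes $H_N$ only by a constant. After this subtraction $\phi(t)=1$, the zero mode of $y$ is constant, and for $p\ne0$

$$
i\dot y_p=(p^2/2+\hat w(p))y_p+\hat w(p)\bar y_{-p}
$$

in the Schrödinger picture. Hence $\|v(t)\|^2\le\sum_{p\ne0}4\hat w(p)^2/|p|^4<\infty$, and $\Theta=O(1+T)$. So (23) gives an asymptotic expansion for $T=o(\sqrt{N/\log N})$, in particular for the repulsive Lieb–Liniger gas. For the leading term and regular potentials, linear growth of the error was found in [3].

**Example 4.** In the $P(\varphi)_2$ model with a spatial cutoff in $L^1\cap L^2$, we have $A=\sqrt{m^2-\Delta}$ with $m>0$. The kernels are square integrable [20], and hence bounded. The theorems apply for as long as the classical solution exists; sufficient conditions for global existence are given in [2]. For finite-particle amplitudes, (21) makes the constant $C(T,n)$ of [2] explicit, and Corollary 1 gives an exponentially small error.

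## 5. Sharpness of the estimates

One degree of freedom suffices to show that (21) is optimal. Let $\mathfrak h=\mathbf C$, $A=0$, $\lambda\ge0$ and

$$
V(\phi)=\frac{i\lambda}2(\bar\phi^2-\phi^2)+(\phi+\bar\phi)^3 .
$$

Take $\phi_0=0$, $\Gamma_0=1$, $Y=\Phi_0$ and $t=T\ge1$. With $Q=\psi^++\psi^-$ we have $\Gamma^*Q\Gamma=e^{\lambda t}Q$, $\rho=\cosh\lambda t$ and $\hat V_3=Q^3-3Q$. The operators

$$
\Gamma(t)e^{-igp(Q)},\qquad p(Q)=aQ^3-3bQ,\quad a=\int_0^te^{3\lambda s}ds,\quad b=\int_0^te^{\lambda s}ds,
$$

form a unitary group whose generator is a realization $\hat H$. Moreover $D_j=(-ip(Q))^j/j!$, $0\le b\le a$ and $a/8\le\Theta\le2a$. Thus $\beta=ga$ is comparable to $\Theta\sqrt\epsilon$. Let $\delta_n$ be the left side of (21).

**Statement 2.** In this example:

1. $\delta_n\ge(e^{-3}\beta\sqrt n)^n$ whenever $81\beta\sqrt n\le1$.
2. $\delta_n\ge\frac13e^{-192/\beta^2}$ for all $n\ge2$ whenever $\beta\le1$.
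3. The scalar product of the exact solution with any normalized Gaussian vector is $O(\beta^{-1/6})$, uniformly in that vector.

**Proof.** In the vacuum, $Q$ is a standard normal variable. Hence $\delta_n^2=\mathbf E|R_n(gp(Q))|^2$, where $R_n(y)=e^{-iy}-\sum_{j<n}(-iy)^j/j!$.

For $0\le y\le n/3$ the first omitted term dominates, and $|R_n(y)|\ge y^n/(2\,n!)$. The event $2\sqrt n\le Q\le3\sqrt n$ has probability at least $e^{-6n}$. On this event $2\beta n^{3/2}\le gp(Q)\le27\beta n^{3/2}\le n/3$. Since $n!\le n^n$, part 1 follows.

For $y\ge6n$ and $n\ge2$ the last retained term dominates, and $|R_n(y)|\ge\frac456^{n-1}-1\ge3^{n-1}$. We have $gp(Q)\ge6n$ when $Q\ge Q_n=(24n/\beta)^{1/3}$, and this event has probability at least $e^{-2Q_n^2}$. Part 2 follows from $Q_n^2\le2n/3+192/\beta^2$.

The operator $\Gamma(t)$ preserves the set of Gaussian vectors, so in part 3 we may omit it. Let the Gaussian have width $s$ in the variable $Q$. Estimating the integrand by its modulus bounds the scalar product by $O(s^{1/2})$. The third derivative of the phase has modulus $6\beta$, so van der Corput's lemma gives the bound $O(s^{-1/2}\beta^{-1/3})$. The geometric mean of these bounds is $O(\beta^{-1/6})$. ∎

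Thus (21) and Corollary 1 can be improved only in their constants. For $\lambda>0$, no Gaussian approximates the solution once $t-\frac1{6\lambda}\log\frac1\epsilon\to\infty$.

**Statement 3.** Theorem 1 is false for $\alpha=0$, already for the leading term.

**Proof.** Take Example 1 with $d=2$, $U=0$ and $w=\delta$, so that $C$ is the restriction to $x=y$. In the relative variable, $(e^{it\Delta}f)(0)$ is a constant times the Fourier transform, in $E=|p|^2$, of the angular mean of $\hat f$. Plancherel's theorem gives (8) with $\alpha=0$.

In each $N$-particle space the regularized forms are bounded below by the form of $\hat H_0$. They converge to it on test functions that vanish near the sets $x_a=x_b$. These sets have codimension 2, so such functions form a form core. This gives Mosco convergence of the forms, and hence strong resolvent convergence. The realization is therefore $\hat H_0$ itself.

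The exact solution with coherent data is then $W(e^{-itA}\phi_0/g)\Phi_0$. The classical trajectory, however, solves the cubic Schrödinger equation. For a nonzero Schwartz function $\phi_0$ and small $t>0$, it differs from $e^{-itA}\phi_0$. So the exact solution is asymptotically orthogonal to $W(\phi(t)/g)X$ for every fixed $X$. ∎

We do not know whether Theorem 1 holds for critical potentials $w\in L^{d/2}$ with $d\ge3$.

## 6. Proof of the theorems

In the first three steps the kernels are bounded. All constants will be uniform in the regularization.

**The coefficients.** Iteration of (19) gives

$$
D_n(t)=\sum_{p=1}^n\frac{(-i)^p}{p!}\sum_{j_1+\dots+j_p=n+2p}\ \int_{[0,t]^p}\mathrm T\big[Z_{j_1}(t_1)\cdots Z_{j_p}(t_p)\big]dt_1\cdots dt_p .
$$

The inner sum has at most $2^n$ terms, each with at most $n+2p\le3n$ legs. Split each time integral into basic intervals and each $Z_j$ into monomials. Lemma 2 and (17) give

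$$
\|D_nP_\nu\|\le(c\Theta)^n\sum_{p=1}^n\frac{(\nu+3n)^{n/2+p}}{p!}\le(c\Theta)^n(\nu+3n)^{n/2}e^{\nu+3n}.
$$

Since $(\nu+3n)^{n/2}\le(3n)^{n/2}e^{\nu/6}$, this proves (20).

**The exact evolution.** Consider the unitary operator

$$
\mathcal U(t)=e^{-iS(t)/\epsilon}\,\Gamma(t)^*W(x(t)/g)^*e^{it\hat H_0}e^{-it\hat H}W(\phi_0/g)\Gamma_0 . \tag{24}
$$

The left side of (21) equals $\|\mathcal U(t)Y-\chi(t)\|$, where $\chi=\sum_{a<n}g^aD_aY$.

For any $\Psi\in\mathcal H$, the vector $e^{it\hat H_0}e^{-it\hat H}\Psi$ solves the Schrödinger equation of the interaction picture weakly, when tested on finite-particle vectors in $\operatorname{Dom}\hat H_0$. This holds for every self-adjoint extension. By (3) and density, the integrated equation holds for all test vectors in $\mathcal H^\infty$.

We may therefore use $e^{iS/\epsilon}W(x/g)\Gamma\xi$, with $\xi\in\mathcal H^\infty$, as a time-dependent test vector, and apply (4). The terms of order $g^{-2}$ cancel by (15), and those of order $g^{-1}$ cancel by (14). The terms of order 1 cancel by the equation for $\Gamma$. Hence $\Xi(t)=\mathcal U(t)\Xi_0$ satisfies

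$$
i\dot\Xi=Z(t)\Xi,\qquad Z=\sum_{j=3}^qg^{j-2}Z_j, \tag{25}
$$

in each $N$-particle component, for every $\Xi_0\in\mathcal H$.

**Lemma 6.** Let $G$ be a contraction in an auxiliary Hilbert space $\mathfrak x$. Let $\zeta(t)\in\mathcal H\otimes\mathfrak x$ be continuous and satisfy, in each component,

$$
i\dot\zeta=\sum_{j=3}^q\Theta^{2-j}(Z_j\otimes G^{j-2})\zeta .
$$

Then on each basic interval $I$ and for every $N$,

$$
\|P_N\zeta\|_{\mathcal V}\le c(N+1)^{q/4\alpha}\sup_I\|\zeta\| .
$$

**Proof.** Let $\sup\|\zeta\|=1$. For $J\subset I$, let $\omega_N(J)$ be the supremum of $\sum\|P_N\zeta(t_{a+1})-P_N\zeta(t_a)\|^2$ over increasing sequences in $J$. The equation for $P_N\zeta$ involves only $P_{N+q}\zeta$. Lemma 1, together with (3) and (17), gives

$$
\omega_N(J)^{1/2}\le c|J|^\alpha(N+q)^{q/2}\big(1+\omega_{N+q}(J)^{1/2}\big).
$$

Divide $I$ into $M_N\le c(N+1)^{q/2\alpha}$ equal parts $J$, so that the coefficient on the right is at most $1/2$. Then $\omega_N(J)\le\frac12+\frac12\omega_{N+q}(J)$.

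In any partition of $I$, at most $M_N$ increments cross a division point, and each of them has norm at most 2. Also $\sum_J\omega_{N+q}(J)\le\omega_{N+q}(I)$. Therefore

$$
\omega_N(I)\le4M_N+\sum_J\omega_N(J)\le5M_N+\tfrac12\,\omega_{N+q}(I).
$$

Since the kernels are bounded, the equation itself shows that $\omega_N(I)$ grows at most polynomially in $N$. The constant in this crude bound depends on the norms of the kernels, but we use it only to see that $2^{-a}\omega_{N+aq}(I)\to0$. Iteration gives

$$
\omega_N(I)\le5\sum_{a\ge0}2^{-a}M_{N+aq}\le c(N+1)^{q/2\alpha}. \qquad ∎
$$

**The remainder.** Put $\beta=g\Theta$. If $\beta>1$, then (21) follows from (20) and the triangle inequality. So let $\beta\le1$, and put $N=\nu+3n+q$.

We apply Lemma 6 twice. With $\mathfrak x=\mathbf C$ and $G=\beta$ it applies to (25). For $\|\Xi_0\|=1$ it gives $\|P_N\Xi\|_{\mathcal V}\le c^{\nu+n}$ on each basic interval.

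Next let $\zeta_a=\Theta^{-a}D_aY$ for $0\le a<n$. By (19), the vector $\zeta=(\zeta_a)\in\mathcal H\otimes\mathbf C^n$ satisfies the equation of Lemma 6, with $G$ the truncated shift. Since $\zeta=P_N\zeta$, the lemma and (20) give $\|\zeta_a\|_{\mathcal V}\le c^{\nu+n}n^{n/2}$.

By (19),

$$
(i\partial_t-Z)\chi=-\sum_{j=3}^q\ \sum_{\substack{0\le a<n\\ a+j-2\ge n}}\beta^{a+j-2}\,\Theta^{2-j}Z_j\zeta_a .
$$

There are at most $q^2$ terms, and each power of $\beta$ is at most $\beta^n$. For a monomial of $Z_j$ with kernel $b=B^*C$ on a basic interval $I$, Lemma 1 gives

$$
\int_I|(\Xi,\hat b\,\zeta_a)|\,dt\le\|B\psi^{(m)}P_N\Xi\|_{L^2}\|C\psi^{(m')}\zeta_a\|_{L^2}\le cN^{q/2}\|B\|_{\mathcal S}\|C\|_{\mathcal S}\|P_N\Xi\|_{\mathcal V}\|\zeta_a\|_{\mathcal V}.
$$

By (25), $\frac d{dt}(\Xi,\chi)=-i(\Xi,(i\partial_t-Z)\chi)$. We integrate this identity and sum over monomials and intervals using (17). The result is

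$$
|(\Xi_0,\mathcal U(t)^*\chi(t)-Y)|\le c^{\nu+n}\beta^nn^{n/2}.
$$

Taking the supremum over unit vectors $\Xi_0$ proves (21) for bounded kernels.

The same argument applies to $s\mapsto\mathcal U(s)\mathcal U(t)^*$, run backwards from $s=t$ to $s=0$ with the opposite time ordering. It expands $\mathcal U(t)^*$ with the same remainder. The coefficient of $g^a$ creates at most $3a$ particles, so for all $m\ge1$ and $\nu\ge0$,

$$
\|(1-P_{\nu+3m})\,\mathcal U(t)^*P_\nu\|\le c^{\nu+m}(\beta\sqrt m)^m . \tag{26}
$$

**Removal of the regularization.** Let the kernels be unbounded. By Lemma 4, $\|x_\eta\|\le R+1$ for small $\eta$. By Lemma 5, $\rho_\eta$ and $\Theta_\eta$ are bounded uniformly in $\eta$ on the fixed segment $[0,T]$.

By Definition 2, Lemma 4 and (24), the vector $\Gamma_\eta(t)\mathcal U_\eta(t)Y$ converges as $\eta\to0$, for every $\epsilon$. It has an expansion in powers of $g$ that is uniform in $\eta$, with coefficients $Y_a^\eta=\Gamma_\eta D_a^\eta Y$. Suppose that these coefficients converge for $a<n$. Then (21), with $n+1$ terms, gives

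$$
\limsup_{\eta,\eta'\to0}\|Y_n^\eta-Y_n^{\eta'}\|\le\mathrm{const}\cdot g
$$

for every $g\in(0,1]$. So $Y_n^\eta$ converges, and by induction from $n=0$ all coefficients converge.

In particular $\Gamma_\eta(t)$ converges strongly to an isometry $\Gamma(t)$. Let $y_\eta$ solve the equations in variations with initial value $u(0)f+(1\otimes f^*)v(0)$. Then $\Gamma_\eta(t)W(f)=W(y_\eta(t))\Gamma_\eta(t)$, and by Lemma 4 this identity passes to the limit. The map $f\mapsto y(t)$ is onto, because (14) can be solved backwards. So the range of $\Gamma(t)$ is invariant under all Weyl operators, and by irreducibility it is all of $\mathcal H$.

Thus $\Gamma(t)$ is unitary and implements the equations in variations. By the Hilbert–Schmidt criterion for implementability [4], it is a proper canonical transformation. Strong convergence of unitary operators to a unitary operator implies strong convergence of the adjoints. Hence $D_a^\eta Y$, $\mathcal U_\eta$ and $\mathcal U_\eta^*$ converge strongly as well.

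By (6), $\|(\hat N+1)\Gamma_\eta(t)\Phi_0\|$ is uniformly bounded. It follows that $\rho_\eta(t)\to\rho(t)$, and then $\Theta_\eta\to\Theta$ by dominated convergence. The estimates (20), (21), (26) and the growth bound on $\rho$ all pass to the limit. This completes the proof of Theorem 1. ∎

**Proof of Theorem 2.** Constants may now depend on the same parameters as $c_1$. Put $\beta=g\Theta$ and $m_*=\lceil\log(1/\epsilon)\rceil$. For $n\ge m_*$ we have $\epsilon^{-k/4}\le e^{kn/4}$, and it suffices to integrate (21) over $\Lambda$.

Let $n<m_*$. By (24), the difference in (22) equals

$$
e^{-it\hat H}\,\mathcal K[\phi_0,S_0](\Gamma_0r),\qquad r(\tau)=Y-\mathcal U(t)^*\chi(t).
$$

Its norm can therefore be estimated on the initial manifold, where (12) holds.

By Theorem 1, $\|r\|\le(c\beta\sqrt n)^n$. Since $\beta^2m_*$ is small, $\|\chi\|\le2$. Also $\chi=P_{\nu+3n}\chi$, so (26) gives

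$$
\|(1-P_{\nu+6m})r\|\le(c\beta\sqrt m)^m,\qquad m\ge n .
$$

Decompose

$$
r=P_{\nu+6n}r+\sum_{m=n}^{m_*-1}(P_{\nu+6m+6}-P_{\nu+6m})r+(1-P_{\nu+6m_*})r .
$$

To all terms but the last we apply Lemma 3 and (6), which cost a factor $cm^{k+1}$ (with $m=n$ for the first term). To the last term we apply the triangle inequality, which costs $\sigma(\Lambda)\epsilon^{-k/4}\le ce^{km_*/4}$. The error is thus at most

$$
\sum_{m=n}^{m_*}(c\beta\sqrt m)^m .
$$

The ratio of consecutive terms is at most $c\beta\sqrt{em_*}$. By the hypothesis on $\epsilon$, this is at most $1/2$ when $c_1$ is large. The sum is then at most twice its first term, and (22) follows. ∎
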